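# Sharp bounds for the failure of the weak Lefschetz property in artinian Gorenstein algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boij, Migliore, Miró-Roig and Nagel proved that an artinian Gorenstein algebra of socle degree $d$ and Sperner number at most $d+1$ has the weak Lefschetz property (WLP). We show that this is the first case of a sharp inequality, valid in every degree and for every dimension of the kernel of a general linear form. For $d\ge5$ we then characterize the algebras failing the WLP up to Sperner number $\max\{d+2,2d-6\}$. We also prove the WLP in codimension four and socle degree six, and determine all Gorenstein $h$-vectors of socle degree four and five.

## 1. Introduction

Let $K$ be algebraically closed of characteristic zero. Throughout, $A=R/I$ is a standard graded artinian Gorenstein algebra of socle degree $d\geq 3$, with $h_i=\dim A_i$. Here $R=K[x_1,\dots,x_n]$ and $n=h_1$ is the codimension. The *Sperner number* is $\max h_i$. The algebra has the WLP if all maps $\times\ell\colon A_i\to A_{i+1}$ have maximal rank for a general linear form $\ell$. For such $\ell$ put
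$$c_i=\dim[A/\ell A]_i .$$

### Known results

To my knowledge, the best criterion in terms of the Sperner number in arbitrary codimension is that of Boij, Migliore, Miró-Roig and Nagel [BMMN]: *if the Sperner number is at most $d+1$, then $A$ has the WLP.* They give examples failing the WLP with Sperner number $d+2$. They also record as open whether the WLP always holds for $(n,d)=(4,6)$.

In codimension three the WLP is conjectured to hold always. Known cases include complete intersections [HMNW], initial degree two [MZ1], socle degree at most six [BMMNZ], Sperner number at most six [AAISY], and $h$-vectors with at least three peaks (Miró-Roig; see [J]).

### New results

An *O-sequence* is the Hilbert function of a standard graded algebra. For $j,\delta\ge1$, write $\delta=\sum_{s=s_0}^j\binom{a_s}{s}$ with $a_j>\dots>a_{s_0}\ge s_0\ge1$. For $0\le i\le j$ set
$$\mu_{j,\delta}(i)=\sum_{s}\binom{a_s-j+i}{s-j+i},\qquad \gamma_{j,\delta}(i)=\sum_{u=0}^i\mu_{j,\delta}(u),$$
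where binomial coefficients with negative lower entry are zero. By Macaulay's theorem, $\mu_{j,\delta}$ is the termwise smallest O-sequence with value $\delta$ in degree $j$ [BG, Lemma 3.3]. In particular it is nondecreasing in $\delta$.

**Theorem A.** *Let $d/2<j<d$ and suppose that $c_j=\delta>0$. Then*
$$h_i\ \ge\ \gamma_{j,\delta}(i)+\gamma_{j,\delta}(d-i)\qquad\text{for } d-j\le i\le j .$$
*For all such $d,j,\delta$, some algebra with $c_j=\delta$ attains equality for all these $i$.*

Green's hyperplane restriction theorem [G] amounts to $h_j\ge\gamma_{j,\delta}(j)$. The second summand is the gain from the Gorenstein hypothesis.

**Corollary 1.** *Let $1\le\delta\le (d+3)/2$. If $h_{\lfloor d/2\rfloor}<\delta(d+3-\delta)$, then for general $\ell$ every map $\times\ell\colon A_i\to A_{i+1}$ has rank greater than $\min\{h_i,h_{i+1}\}-\delta$. The bound is sharp for all $d$ and $\delta$.*

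The case $\delta=1$ gives the theorem of [BMMN]. The next result decides the WLP in a range asymptotically twice as large as theirs.

**Theorem B.** *Let $d\ge5$ and suppose that $h_{\lfloor d/2\rfloor}\le\max\{d+2,\,2d-6\}$. Then $A$ fails the WLP if and only if the forms in $I_{\lfloor d/2\rfloor+1}$ all vanish on some line in $\mathbb P^{n-1}$.*

The range is optimal up to an additive constant: the equivalence fails at $2d+1$ for odd $d$ and at $2d+2$ for even $d$ (Example 9). I do not determine the exact constant.

**Corollary 2.** *Let $d\ge5$ and $k=\lfloor (d-1)/2\rfloor$.*

1. *If $A$ has codimension three and Sperner number at most $\max\{d+2,2d-6\}$, then $A$ has the WLP.*
2. *$A$ has Sperner number $d+2$ and fails the WLP if and only if, in suitable coordinates, its Macaulay dual generator is*
$$F=p_0(Y,Z)+\sum_{i=1}^{n-2}X_i\,p_i(Y,Z),$$
*where the derivatives of order $k-1$ of $p_1,\dots,p_{n-2}$ span $K[Y,Z]_{d-k}$.*

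The WLP for such Perazzo forms was studied in [MP]. The new point in (2) is that there are no other extremal examples.

**Theorem C.** *Every $A$ of codimension four and socle degree six has the WLP.*

Theorem A also gives the exact least value of $h_{i+1}$ in terms of $h_i$. This is Theorem D in Section 6.

Two ideas in the proofs are classical. The isotropy of the kernels in a singular symmetric pencil goes back to Kronecker. Differentiating a family of kernel elements is the method of Gordan and Noether; see [BFP] for its use in Gorenstein rings. No result of [BMMN] is used.

## 2. Preliminaries

**Duality.** The pairings $A_i\times A_{d-i}\to A_d$ are perfect. For a homogeneous ideal $\mathfrak a$, the orthogonal complement of $\mathfrak a_{d-i}$ is $(0:\mathfrak a)_i$. Hence
$$\dim(0:\ell)_i=c_{d-i},\qquad h_{i+1}-h_i=c_{i+1}-c_{d-i}. \tag{1}$$
It follows that $A$ has the WLP if and only if $c_{\lfloor d/2\rfloor+1}=0$. We often use that a homogeneous element of degree less than $d$ killed by $A_1$ is zero.

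**Small values.** For $\delta\le j+1$ we have $\mu_{j,\delta}(i)=\min\{i+1,\delta\}$. Therefore
$$\gamma_{j,\delta}(i)=\delta(i+1)-\binom\delta2\qquad\text{for }\ \delta-2\le i\le j. \tag{2}$$

**Trivial extensions** [S]. Let $B$ be a level algebra of socle degree $d-1$, with graded dual $B^\vee$. Then $B\ltimes B^\vee(-d)$ is a standard graded Gorenstein algebra of socle degree $d$. It surjects onto $B$ and has $h_i=\dim B_i+\dim B_{d-i}$. One may take for $B$ any standard graded algebra of positive depth, modulo its elements of degree at least $d$.

## 3. Proof of Theorem A

Put $k=d-j$ and $\gamma=\gamma_{j,\delta}$. Since $\delta>0$, we have $n\ge2$. Choose general coordinates and write $y=x_{n-1}$, $z=x_n$ and $C=A/zA$. Define
$$\rho(u)=\operatorname{rank}\big(\times y^{j-u}\colon C_u\to C_j\big),\qquad 0\le u\le j.$$

**Lemma 3.** *We have $\rho(u)\ge\mu_{j,\delta}(u)$.*

*Proof.* In general coordinates the reverse lexicographic initial ideal $\operatorname{in}(I)$ is strongly stable [E, §15.9]. In degree $j$, the monomials in $(z,y^s)$ are smaller than all other monomials. So $\dim[C/y^sC]_j$ is the number of monomials of degree $j$ outside $\operatorname{in}(I)+(z,y^s)$. Consequently $\rho(u)$ is the cardinality of
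$$\mathcal O_u=\{\text{monomials } m\in K[x_1,\dots,x_{n-1}]_u : my^{j-u}\notin \operatorname{in}(I)\}.$$

Let $u<j$ and $i\le n-1$. If $my^{j-u}\in\operatorname{in}(I)$, then $mx_iy^{j-u-1}\in\operatorname{in}(I)$ by strong stability. Thus $\bigcup_u\mathcal O_u$ is closed under taking divisors, and $\rho$ is an O-sequence. Its value in degree $j$ is $\delta$. ∎

Let $\mathcal K$ be the kernel of
$$z+ty\colon A_k[t]\longrightarrow A_{k+1}[t].$$
Let $W\subseteq A_k$ be the span of all coefficients of all elements of $\mathcal K$.

**Lemma 4.** *We have $yW^2=0$.*

*Proof.* Let $g,g'\in\mathcal K$. In $A[t,t']$, the product $g(t)g'(t')$ is killed by both $z+ty$ and $z+t'y$. Hence it is killed by $(t-t')y$. Since $t-t'$ is a nonzerodivisor, $y\,g(t)g'(t')=0$. Now compare coefficients. ∎

**Lemma 5.** *For $0\le a\le j$ we have $\dim y^aW\ge\gamma(j-a)$.*

*Proof.* Put $N=(0:z)_k$. This space is dual to $C_j$, and $y^s\colon N\to(0:z)_{k+s}$ is the transpose of $y^s\colon C_{j-s}\to C_j$. So $\dim y^sN=\rho(j-s)$.

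The image of $z+ty$ is a free $K[t]$-module, so $\mathcal K$ is a direct summand of $A_k[t]$. As $z$ is general, $z+ty$ has the same rank as $z$, so $\mathcal K$ has rank $\dim N$. Hence every $g_0\in N$ is the constant term of some $\sum g_st^s\in\mathcal K$. The relations $zg_0=0$ and $zg_s=-yg_{s-1}$ give
$$z^sg_s=(-y)^sg_0,\qquad z^{s+1}g_s=0 .$$

Filter $y^aW$ by the subspaces $U_s=y^aW\cap(0:z^s)$. Then $y^ag_s\in U_{s+1}$, and so
$$U_{s+1}/U_s\cong z^sU_{s+1}\supseteq y^{a+s}N.$$
Summing over $s$ and using Lemma 3 gives
$$\dim y^aW\ge\sum_{s=0}^{j-a}\rho(j-a-s)\ge\gamma(j-a). \qquad ∎$$

*Proof of Theorem A.* Let $k\le i\le j$. The subspaces $y^{i-k}W\subseteq A_i$ and $y^{j-i}W\subseteq A_{d-i}$ are orthogonal by Lemma 4, because $j-k\ge1$. Their dimensions therefore add up to at most $h_i$. Lemma 5 gives $h_i\ge\gamma(d-i)+\gamma(i)$.

For sharpness, take an artinian algebra $C'$ with $h$-vector $(\mu_{j,\delta}(0),\dots,\mu_{j,\delta}(j))$. Let $B$ be $C'[z]$ modulo its elements of degree at least $d$. Then $\dim B_i=\gamma(i)$ for $i\le j$. The trivial extension of $B$ has $h_i=\gamma(i)+\gamma(d-i)$ for $k\le i\le j$. Since it surjects onto $B$, it has
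$$c_j\ge\dim B_j-\dim B_{j-1}=\delta.$$
A larger value of $c_j$ would violate the inequality just proved, at $i=j$. ∎

*Proof of Corollary 1.* Take $j=\lfloor d/2\rfloor+1$. If $c_j\ge\delta$, then Theorem A and (2) give
$$h_{\lfloor d/2\rfloor}\ge\delta(d+2)-\delta(\delta-1)=\delta(d+3-\delta).$$
So $c_j\le\delta-1\le j$, and Macaulay's theorem gives $c_i\le\delta-1$ for all $i\ge j$. By (1), each multiplication map has kernel or cokernel of dimension less than $\delta$. The equality case of Theorem A shows sharpness. ∎

**Remark 6.** The characteristic was used only for strong stability in degree $j$, which also holds in characteristic $p>j$ [E, §15.9]. So the theorem of [BMMN] remains true for $p>\lfloor d/2\rfloor+1$. It fails for $p=\lfloor d/2\rfloor+1$: the algebra $K[x,y,z]/(x^p,y^p,z^2)$ has socle degree and Sperner number $2p-1$, and $\ell$ kills $\ell^{p-1}\neq0$.

## 4. The kernel of the generic linear form

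In Sections 4 and 5 we assume $d\ge5$ and put
$$k=\lfloor (d-1)/2\rfloor\ge2,\qquad j=d-k\in\{k+1,k+2\},\qquad V=A_1.$$
Let $L=K(t_1,\dots,t_n)$ and $\ell=\sum t_ix_i$. A subscript $L$ denotes extension of scalars. The algebra $A_L/\ell A_L$ has Hilbert function $(c_i)$. We need one standard fact.

**(G)** *If $X\subset\mathbb P^{n-1}$ is an integral curve, then $X_L\cap\{\ell=0\}$ is the spectrum of a field of degree $\deg X$ over $L$.*

Indeed, this scheme has length $\deg X$. It is the generic fibre over $V$ of the incidence variety $\{(w,x)\in V\times X: w(x)=0\}$. That variety is a vector bundle over $X$, hence integral.

Suppose now that $A$ fails the WLP. Choose $0\ne g\in A_k[t_1,\dots,t_n]$ with $\ell g=0$. View $g$ as a polynomial map $V\to A_k$, and let $T\subseteq A_k$ be the span of its values. An element of $A$ kills $g$ if and only if it kills $T$. Define
$$Q=A_L/(0:g),\qquad B=A/(0:T),\qquad D=B_L/\ell B_L .$$
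There are surjections $A_L/\ell A_L\to D\to Q$, and $Q$ is Gorenstein of socle degree $j$. Put $q_i=\dim Q_i$ and $b_i=\dim B_i$. By duality, $b_i=\dim A_{j-i}T$. If $q_1\ge2$, then symmetry and Macaulay's theorem give $q_i\ge2$ for $0<i<j$.

For $v=\sum v_ix_i\in V$, let $\partial_v=\sum v_i\,\partial/\partial t_i$. This derivation acts on $A_L$ and on $B_L$, and $\partial_v\ell=v$. Differentiating $\ell g=0$ gives
$$\ell\,\partial_v^sg=-s\,v\,\partial_v^{s-1}g. \tag{3}$$
Let $T^{(r)}$ be the $L$-span of the derivatives of $g$ of order at most $r$. By Taylor's formula, $T^{(r)}=T_L$ for large $r$.

**Lemma 7.**

(a) *For $i\le j$ we have $b_i\ge q_0+\dots+q_i$.*

(b) *If $q_1=1$, then $T^2=0$. Moreover, in degrees at most $j$, $B$ agrees with $R/I_X$ for an irreducible variety $X$ which is a line or has dimension at least two.*

*Call the situation where $q_1=1$ and $X$ is a line the **line case**.*

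(c) *If $T^2=0$ and we are not in the line case, then $h_i\ge2d+1$ for $k\le i\le j$.*

*Proof.* (a) By (3), $\ell^s\partial_v^sg=(-1)^ss!\,v^sg$ and $\ell^{s+1}\partial_v^sg=0$. The powers $v^s$ span $A_s$. Filter $A_{j-i}T_L$ by the kernels of the powers of $\ell$, as in Lemma 5. For $0\le s\le i$, the $s$-th quotient has dimension at least
$$\dim_L [A_L]_{j-i+s}\,g=q_{j-i+s}=q_{i-s}.$$

(b) Here $Q\cong L[x]/(x^{j+1})$. So there is a point $P\in\mathbb P^{n-1}(L)$ such that a form of degree at most $j$ kills $g$ exactly when it vanishes at $P$. Let $X$ be the closure of the image of the rational map $V\dashrightarrow\mathbb P^{n-1}$ given by $P$. Then $B$ agrees with $R/I_X$ in degrees at most $j$.

Since $\ell(P)=0$, the variety $X$ is not a point. If it is a curve, then it is a line by (G). Finally, $(R/I_X)_L$ is a domain and $k+1\le j$, so $\ell g=0$ forces $g=0$ in $B_L$. This says that $T^2=0$.

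(c) We have $b_i\ge2i+1$ for $i<j$, and $b_j\ge2j$. This follows from (a) if $q_1\ge2$, and from $b_i\ge\binom{i+2}2$ if $\dim X\ge2$. Since $T^2=0$, the space $(0:T)_i$ contains $(AT)_i$, which has dimension $b_{d-i}$. Thus $h_i\ge b_i+b_{d-i}\ge2d+1$. ∎

**Lemma 8.** *Suppose that $T^2\ne0$, so that $q_1\ge2$. Then:*

(a) *if $q_1=2$, then $b_1=3$;*

(b) *$c_{j-1}\ge3$;*

(c) *$\dim D_k\ge3$, and $\max\{\dim D_{k-1},\dim D_k\}\ge4$.*

*Proof.* (a) For general $w\in V$, the space $\Lambda_w=A_{j-1}g(w)\subseteq A_{d-1}$ has dimension $q_{j-1}=2$ and is killed by $w$. For general $w,w'$ we have $g(w)g(w')\ne0$. Since $2k\le d-1$, some multiple of this product is a nonzero element of $\Lambda_w\cap\Lambda_{w'}$.

Meeting is a closed condition, so the lines $\mathbb P(\Lambda_w)$ meet pairwise. They are therefore concurrent or coplanar. A common point would give a nonzero element of $A_{d-1}$ killed by $V$, which is impossible. Hence $b_1=\dim A_{j-1}T\le3$, and Lemma 7(a) gives equality.

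Parts (b) and (c) rest on the following construction. Multiplying (3) for $s=1$ by $g$ gives $vg^2=0$ for all $v$. As $2k<d$, we get $g^2=0$, and hence $g\,\partial_vg=0$. On the other hand $gT\ne0$. So there is $r\ge1$ with
$$gT^{(r)}=0,\qquad gT^{(r+1)}\ne0 .$$
Consider the multilinear map
$$\Theta(v_0,\dots,v_{r+1})=v_0\,g\,\partial_{v_1}\cdots\partial_{v_{r+1}}g\ \in [A_L]_{2k+1}.$$
It is nonzero because $2k<d$, and it is symmetric in $v_1,\dots,v_{r+1}$. By (3) with $s=r+2$, we have $\Theta(v,\dots,v)=0$. A symmetric multilinear map vanishing on the diagonal is zero. Therefore
$$\Theta\ \text{ is not symmetric in } v_0,v_1. \tag{4}$$

(b) The space $(0:\ell)_{k+1}$ has dimension $c_{j-1}$. It contains $V_Lg$, which has dimension $q_1\ge2$. By (3) it also contains $v_0\partial_{v_1}g-v_1\partial_{v_0}g$. If $c_{j-1}\le2$, then
$$v_0\partial_{v_1}g-v_1\partial_{v_0}g\in V_Lg.$$
Apply $\partial_{v_2}\cdots\partial_{v_{r+1}}$. The result lies in $VT^{(r)}$, so it is killed by $g$. This contradicts (4).

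(c) Let $E=\ker(D\to Q)$, and let bars denote images in $D$. We claim that
$$\overline{T^{(r-1)}}\subsetneq\overline{T^{(r)}}\subseteq E_k. \tag{5}$$
The second inclusion holds because $gT^{(r)}=0$. If the first were an equality, we could write
$$\partial_{v_2}\cdots\partial_{v_{r+1}}g=f+\ell u\quad\text{in } B_L,\qquad f\in T^{(r-1)}.$$
Multiplication by $g$ is a well-defined map $B_L\to A_L$. So we would get
$$\Theta(v_0,\dots,v_{r+1})=v_0g\,(\partial_{v_1}f+v_1u+\ell\,\partial_{v_1}u)=v_0v_1gu,$$
contradicting (4). This proves (5), and so $\dim D_k\ge q_k+1\ge3$.

Suppose now that $\dim D_k=3$ and $\dim D_{k-1}\le3$. Then $q_k=2$ and $\dim E_k=1$, so $\overline{T^{(r-1)}}=0$ by (5). Choose a derivative $f$ of $g$ of order $r-1$ such that $\overline{\partial_vf}\ne0$ for some $v$. Write $f=\ell u$ in $B_L$. Then
$$v\bar u=\overline{\partial_vf}\in E_k\quad\text{for all } v\in V.$$
Thus $\bar u\ne0$. Its image in $Q$ is a socle element of degree $k-1<j$, hence zero. So $E_{k-1}\ne0$, which forces $q_{k-1}=2$ and $\dim D_{k-1}=3$.

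Since $q_k=2\le k$, Macaulay's theorem gives $q_1=q_{j-1}=2$. Also $q_2=q_{j-2}=2$, because $j-2\in\{k-1,k\}$. By (a), $B=S/J$, where $S$ is the coordinate ring of a plane in $\mathbb P^{n-1}$. Both $D$ and $Q$ are quotients of $S_L/(\ell)$, a polynomial ring in two variables. Being Gorenstein, $Q$ is a complete intersection there, defined by a quadric $p$ and a form of degree $j>k$.

From $\dim D_{k-1}=3$ we get $k\ge3$. Then $\dim D_k<k+1$, so there is $0\ne\varphi\in J_k$. The quadric $p$ divides $\varphi$ modulo $\ell$. By (G), the irreducible factors of $\varphi$ remain irreducible in $S_L/(\ell)$. So, up to a scalar, $p$ is the image of a quadric in $S$. That quadric kills $g$, hence lies in $J$. This gives $\dim D_k\le2$, a contradiction. ∎

## 5. Proofs of Theorems B and C

*Proof of Theorem B.* If $I_j$ vanishes on a line, then $[A/\ell A]_j\ne0$ and the WLP fails.

Conversely, suppose that the WLP fails. We show that we are in the line case, which implies $I_j\subseteq I_X$. Assume otherwise. As $h_{\lfloor d/2\rfloor}\le2d$, Lemma 7(c) gives $T^2\ne0$. Also $c_j=1$, since $c_j\ge2$ would give $h_{\lfloor d/2\rfloor}\ge2d+2$ by Theorem A.

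We claim that $c_{j+1}=0$. Otherwise there is $0\ne g'\in(0:\ell)_{k-1}$, and then $V_Lg'=(0:\ell)_k=Lg$. So $A_L/(0:g')$ has embedding dimension one and surjects onto $Q$. This contradicts $q_1\ge2$.

By (1), it follows that $h_k=c_0+\dots+c_k$. By Lemma 8(c), $c_k\ge3$ and $\max\{c_{k-1},c_k\}\ge4$. Macaulay's theorem now gives these termwise lower bounds:

| $k$ | $(c_0,\dots,c_k)$ is at least | $h_k$ is at least |
|---|---|---|
| $2$ | $(1,3,4)$ or $(1,4,3)$ | $8$ |
| $3$ | $(1,2,3,4)$ or $(1,3,4,3)$ | $10$ |
| $\ge4$ | $(1,2,3,4,\dots,4,3)$ | $4k-3$ |

Thus $h_k\ge\max\{2k+4,4k-3\}$. If $d=2k+1$, this reads $h_k\ge\max\{d+3,2d-5\}$. If $d=2k+2$, then (1) and Lemma 8(b) give
$$h_{k+1}=h_k+c_{j-1}-c_j\ge h_k+2\ge\max\{d+4,2d-5\}.$$
Both conclusions contradict the hypothesis. ∎

In the line case, let $\mathfrak a\subset A$ be the ideal generated by the linear forms vanishing on $X$. Lemma 7(b) gives
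$$\mathfrak aT=0,\qquad T\subseteq\mathfrak a_k,\qquad\dim T=b_j=j+1,\qquad\dim\mathfrak a_k=h_k-k-1. \tag{6}$$

*Proof of Corollary 2.* (1) In codimension three, the forms in $I_i$ have no common factor when $i>d/2$ [MZ1, Lemma 2.12]. So they cannot vanish on a line, and Theorem B applies.

(2) Suppose that $A$ has Sperner number $d+2$ and fails the WLP. By the proof of Theorem B we are in the line case, and (6) forces $\mathfrak a_k=T$. Then $\mathfrak a_1^2A_{k-1}=0$, so $\mathfrak a_1^2=0$. Choose coordinates with $\mathfrak a=(x_1,\dots,x_{n-2})$. Then $F$ has the stated shape. The derivatives in question span $\mathfrak a_k\circ F\subseteq K[Y,Z]_j$, and both spaces have dimension $j+1$.

Conversely, let $F$ be as stated and put $\mathfrak a=(x_1,\dots,x_{n-2})$. Then $\mathfrak a_i\circ F\subseteq K[Y,Z]_{d-i}$, so
$$h_i\le(d-i+1)+(i+1)=d+2.$$
The space $I_j$ annihilates $K[Y,Z]_j$, so it vanishes on a line and the WLP fails. By Corollary 1, the Sperner number is exactly $d+2$. ∎

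**Example 9.** Let $p,f\in K[x,y,z]$ be a regular sequence of degrees $2$ and $j$. Let $B$ be $K[x,y,z]/(p,f)$ modulo its elements of degree at least $d$. Then $\dim B_i=\min\{2i+1,2j\}$ for $i<d$. Its trivial extension has Sperner number $2d+1$ for odd $d$ and $2d+2$ for even $d$. It fails the WLP because $\dim B_j>\dim B_{j-1}$. Its ideal contains $p$, $f$ and the squares of all the added variables. So $I_j$ has only finitely many zeros.

*Proof of Theorem C.* Here $k=2$, $j=4$ and $h_2=h_4\le10$. Suppose that the WLP fails.

Assume first that $T^2\ne0$. Since $\dim D_1\le3$, Lemma 8(c) gives $\dim D_2\ge4$. This forces $b_1=4$, and so $q_1\ge3$ by Lemma 8(a). Then $q_3\ge3$, and $q_2\ge3$ by Macaulay's theorem. Lemma 7(a) gives $h_4\ge b_4\ge11$, which is impossible.

So $T^2=0$. By Lemma 7(c) we are in the line case, say with $\mathfrak a=(x,y)$. Put
$$M=\mathfrak a/(\mathfrak a\cap(0:\mathfrak a)),\qquad \sigma=\dim\mathfrak a_1^2\le3 .$$
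The module $M$ is generated by $M_1$, and multiplication induces perfect pairings $M_i\times M_{6-i}\to A_6$. We have $\dim\mathfrak a_2\le\sigma+4$ and $\dim T=5$. So (6) gives
$$\dim M_2\le\sigma-1\le2. \tag{7}$$
In particular $\sigma\ge1$, so $M_1\ne0$. Then $M_5\ne0$, so $M_2\ne0$ and $\sigma\ge2$.

An element of $A_4$ kills $M_1$ exactly when it kills $\mathfrak a_1^2$. Hence the image of $A_4$ in $\operatorname{Hom}(M_1,M_5)$ has dimension $\sigma$. It follows that $\dim M_1=\dim M_5=2$.

Suppose that $wM_1=M_2$ for some $w\in V$. Then $wM_i=M_{i+1}$ for all $i\ge1$, so $w\colon M_i\to M_{i+1}$ is bijective for $1\le i\le4$. The endomorphisms $\theta_v=w^{-1}v$ of $M_1$ commute, since $vv'=w^2\theta_v\theta_{v'}$ on $M_1$. A product $v_1v_2v_3v_4$ acts on $M_1$ as $w^4\theta_{v_1}\cdots\theta_{v_4}$. A commutative algebra of $2\times2$ matrices has dimension at most two. So $\sigma\le2=\dim M_2$, contradicting (7).

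Hence no $w\in V$ maps $M_1$ onto $M_2$. Then $\dim M_2=2$, and all these maps have rank at most one. A linear space of such maps has a common nonzero kernel vector, or all its images lie in one line. The first alternative contradicts the perfect pairing of $M_1$ with $M_5=A_4M_1$. The second contradicts $VM_1=M_2$. ∎

## 6. Gorenstein Hilbert functions

Migliore, Nagel and Zanello [MNZ] gave a lower bound for $h_{i+1}$ in terms of $h_i$. It is asymptotically sharp, but not always attained. In socle degrees four and five, Gorenstein $h$-vectors were classified in [MZ2] for codimension at most $17$ and $25$, respectively. Further cases are treated in [AMS], and the special codimensions of full Perazzo algebras in [BGIZ, C]. Theorem A gives the exact bound in all cases.

For $1\le i\le d/2-1$ and $h\ge1$, put $j=d-i$ and
$$\Delta_{d,i}(h)=\max\Big(\{0\}\cup\big\{\delta-\mu_{j,\delta}(i+1)\ :\ \delta\ge1,\ \gamma_{j,\delta}(i)+\gamma_{j,\delta}(j)\le h\big\}\Big).$$

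**Theorem D.**

1. *Among Gorenstein algebras of socle degree $d$ with $h_i=h$, the least value of $h_{i+1}$ is $h-\Delta_{d,i}(h)$.*
2. *The vector $(1,r,s,r,1)$ for $d=4$, or $(1,r,s,s,r,1)$ for $d=5$, is a Gorenstein $h$-vector if and only if*
$$r-\Delta_{d,1}(r)\le s\le\binom{r+1}2 .$$

*Proof.* (1) We have $h_i-h_{i+1}=c_j-c_{i+1}$. If $c_j=0$, this is at most zero. If $c_j=\delta>0$, it is at most $\delta-\mu_{j,\delta}(i+1)$, and Theorem A gives $\gamma_{j,\delta}(i)+\gamma_{j,\delta}(j)\le h$. This proves the lower bound.

If $\Delta_{d,i}(h)=0$, the dual generator $X_1^d+\dots+X_h^d$ attains the bound. Otherwise choose a maximizing $\delta$. The extremal algebra of Theorem A has $h_i\le h$ and
$$h_i-h_{i+1}=\delta-\mu_{j,\delta}(i+1).$$
Adding the $d$-th power of a new variable to its dual generator raises each of $h_1,\dots,h_{d-1}$ by one. Repeat this until $h_i=h$.

(2) For fixed $r$ and $d\in\{4,5\}$, the possible values of $s$ form an interval with upper end $\binom{r+1}2$ [MZ2, §2]. Now apply part (1). ∎

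For example, the least codimension $r$ allowing a given value of $r-s$ is as follows.

| $r-s$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $d=4$ | 13 | 20 | 23 | 24 | 31 | 34 |
| $d=5$ | 17 | 18 | 28 | 29 | 34 | 35 |

The entries $13$, $20$, $24$, $17$ and $18$ agree with those found in [MZ2, AMS].
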